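# Guess a word, remember its maximum: a short proof for the parameterised determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haak, Meier, Prakash and Rao proved that the parameterised determinant of (0,1)-matrices is a difference of two functions in $\#\mathrm{para}_{\beta\text{tail}}\mathrm L$ and is hard for that class. We give a short, self-contained proof. The upper bound comes from a one-line formula for the determinant as a sum over all words. Its proof is a single observation: summing out the smallest letter performs one step of Gaussian elimination. Hardness comes from one layered graph, which also gives their completeness theorem for counting walks and their collapse of tail-nondeterminism. We strengthen the hardness result to parsimonious completeness for the corresponding gap class.

## 1. Definitions and results

We use the model of [HMPR]. An input is a pair $(x,k)$, and we put $\ell=\lceil\log_2(|x|+2)\rceil$. The letters $f,g$ denote computable functions, which we may take to be positive and nondecreasing.

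Vertices and matrix indices range over $[n]=\{1,\dots,n\}$, where $n\le |x|$. Machines have random access to the input and its relations, so testing an edge or reading a matrix entry takes $O(\ell)$ steps. All runs halt. *Para-logspace* means space $O(\ell)+f(k)$. Nondeterminism is read-once: a machine guesses bits one at a time and must store any that it wants to reuse.

- $\mathcal B=\#\mathrm{para}_{\beta}\mathrm L$ consists of the functions that count the accepting runs of a para-logspace machine guessing at most $f(k)\ell$ bits.
- $\mathcal T=\#\mathrm{para}_{\beta\text{tail}}\mathrm L\subseteq\mathcal B$ additionally requires the machine to halt within $g(k)\ell$ steps of its first guess.

A *parsimonious reduction* from $F$ to $G$ is a para-logspace computable map $(x,k)\mapsto(x',k')$ with $k'\le g(k)$ and $F(x,k)=G(x',k')$. A *metric reduction* may also postprocess the value $G(x',k')$.

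The problem $p\text{-}\#\mathrm{Reach}$ asks for the number of $s$–$t$ walks of length $k$ in a digraph. The *parameterised determinant* of Chauhan and Rao [CR] is

$$
\operatorname{pdet}(A,k)=\sum_{\substack{\pi\in S_n\\ \pi\text{ moves exactly }k\text{ points}}}\operatorname{sign}(\pi)\prod_{i:\,\pi(i)\ne i}a(i,\pi(i)).
$$

Throughout, $A$ is an $n\times n$ matrix with entries in $\{0,1\}$.

**Theorem 1 (determinant).**

(a) $\operatorname{pdet}$ is the difference of two functions in $\mathcal T$.

(b) For all $F,G\in\mathcal B$, the function $F-G$ reduces parsimoniously to $\operatorname{pdet}$. In particular, $\operatorname{pdet}$ is $\mathcal T$-hard under metric reductions.

**Theorem 2 (walks and collapse).** $p\text{-}\#\mathrm{Reach}$ is complete for both $\mathcal T$ and $\mathcal B$ under parsimonious reductions. The closure of $\mathcal T$ under these reductions is $\mathcal B$.

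### Previous work

Theorem 1(a), the last sentence of Theorem 1(b), and Theorem 2 are due to Haak, Meier, Prakash and Rao [HMPR, §§4.1 and 4.4]. They build on the decision classes of Elberfeld, Stockhusen and Tantau [EST]. Theirs is the only proof I know of these statements. Its upper bound introduces parameterised clow sequences and imports the merge-and-split involution of Mahajan and Vinay [MV]. Its lower bounds rest on a three-stage normal form for machines.

The involution could be replaced by other known division-free constructions for the characteristic polynomial:

- Berkowitz [Be] and Chistov [Ch] combine powers of nested principal submatrices. Rote [Ro] surveys the algebraic and combinatorial viewpoints.
- Bird [Bi] iterates a matrix operation whose intermediate entries are sums of minors.
- Ikenmeyer [Ik] obtains branching programs from a bivariate Cayley–Hamilton theorem and the gradients of the coefficients.

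Recent work on logspace counting [GIP] relies on [MV] and [Ik] for this step.

### What is new

The main contribution is the proof of Lemma 3. It uses only row operations and a scalar geometric series. It needs no involution, cycle decomposition, matrix inverse, matrix power or identity between minors. The formula is also the algorithm: a three-line machine evaluates one summand from left to right, so there is no branching program to construct.

For the lower bounds, we build the graph directly from the given machine, without a normal form. One extra 2-cycle then gives the first sentence of Theorem 1(b), which is stronger than the hardness in [HMPR]. This yields a gap-class characterisation (Corollary 6), a direction proposed at the end of that paper.

Several ideas are borrowed. The identity in Lemma 3 is equivalent to the clow identity of [MV]: cut each word before every new maximum, as in Foata's fundamental transformation. Gaussian elimination over power series goes back to Strassen [St], and its analogy with eliminating states of an automaton is classical [BC]. Grouping guesses into logarithmic blocks is as in [HMPR], and closing paths into cycles is Valiant's idea [Va]. No theorem from these sources is used below.

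## 2. The determinant as a sum over words

Let $B=(b(u,v))$ be a square matrix indexed by a finite set $V$ of integers. For a word $w=w_1\cdots w_k$ over $V$, with repeated letters allowed, put $m_i=\max(w_1,\dots,w_i)$ and $w_{k+1}=\infty$. Define

$$
\operatorname{wt}_B(w)=\prod_{i=1}^{k}\operatorname{sgn}(w_{i+1}-m_i)\;b\bigl(w_i,\min(w_{i+1},m_i)\bigr). \tag{1}
$$

Here $\operatorname{sgn}(0)=0$ and $\operatorname{sgn}(\infty)=1$. The empty word has weight $1$.

**Lemma 3.** If the entries of $B$ are power series in $z\mathbb Z[[z]]$, then

$$
\det(I+B)=\sum_{w\in V^*}\operatorname{wt}_B(w).
$$

The weight of a word of length $k$ is divisible by $z^k$. Each coefficient of the sum therefore involves only finitely many words, and we may rearrange freely.

*Proof.* We use induction on $|V|$. For $V=\varnothing$ both sides are $1$. Otherwise let $p=\min V$ and $q=b(p,p)$. The pivot $1+q$ is invertible in $\mathbb Z[[z]]$. Clearing its column by row operations gives

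$$
\det(I+B)=(1+q)\det(I+B'),\qquad b'(u,v)=b(u,v)-\frac{b(u,p)\,b(p,v)}{1+q}. \tag{2}
$$

The matrix $B'$ is indexed by $V\setminus\{p\}$ and again has entries in $z\mathbb Z[[z]]$.

Every word over $V$ can be written uniquely as

$$
p^{r_0}\,(w_1p^{r_1})\cdots(w_kp^{r_k}),
$$

where $w=w_1\cdots w_k$ avoids $p$ and all $r_i\ge0$. Fix $w$, and let $m_i$ be its running maxima. From $w_1$ onwards, the inserted letters $p$ do not change the running maximum. So the factors of (1) within each block depend only on that block's exponent, and we can sum over the exponents separately.

- The initial block contributes $1$ if $r_0=0$ and $q$ if $r_0=1$. If $r_0\ge2$, it contributes $0$, because its first sign is $\operatorname{sgn}(p-p)$. The total is $1+q$.
- For the block $w_ip^{r}$, put $u=w_i$, $v=\min(w_{i+1},m_i)$ and $\varepsilon=\operatorname{sgn}(w_{i+1}-m_i)$. It contributes $\varepsilon\,b(u,v)$ if $r=0$, and
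$$
(-b(u,p))\cdot(-q)^{r-1}\cdot\varepsilon\,b(p,v)
$$
if $r\ge1$. By the geometric series the total is $\varepsilon\,b'(u,v)$, which is the $i$-th factor of $\operatorname{wt}_{B'}(w)$.

Thus the words that reduce to $w$ on deleting $p$ have total weight $(1+q)\operatorname{wt}_{B'}(w)$. Sum over $w$, and apply the induction hypothesis and (2). ∎

**Proof of Theorem 1(a).** The definition of $\operatorname{pdet}$ never uses the diagonal of $A$, so we treat every $a(u,u)$ as $0$. In the Leibniz expansion of $\det(I+zA)$, a fixed point contributes $1$ and a moved point $i$ contributes $z\,a(i,\pi(i))$. Hence $\operatorname{pdet}(A,k)$ is the coefficient of $z^k$. Lemma 3 with $B=zA$ gives

$$
\operatorname{pdet}(A,k)=\sum_{w\in[n]^k}\operatorname{wt}_A(w). \tag{3}
$$

Every summand lies in $\{-1,0,1\}$. For $\eta\in\{+1,-1\}$ and $k\ge1$, let $M_\eta$ be the following machine.

1. Guess $u\in[n]$. Set $m\gets u$ and $\sigma\gets1$.
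2. Repeat $k-1$ times: guess $v\in[n]$; set $\sigma\gets\sigma\cdot\operatorname{sgn}(v-m)\cdot a(u,\min(v,m))$; set $(u,m)\gets(v,\max(v,m))$.
3. Accept if and only if $\sigma\cdot a(u,m)=\eta$.

To guess a letter, the machine guesses $\lceil\log_2(n+1)\rceil$ bits and rejects if the number is not in $[n]$. For $k=0$, let $M_{+1}$ accept and $M_{-1}$ reject without guessing.

By (1), $M_\eta$ has exactly one accepting run for each word in $[n]^k$ of weight $\eta$. By (3), the two acceptance counts differ by $\operatorname{pdet}(A,k)$.

The machine reads $n$ and $k$ before its first guess. Beyond these it stores three letters, the value $\sigma$ and a counter, in space $O(\ell+\log(k+1))$. Each round takes $O(\ell+\log(k+1))$ steps, and there are $O(k)$ rounds. Both counts therefore belong to $\mathcal T$. ∎

## 3. Hardness from one layered graph

**Lemma 4.** Let $F\in\mathcal B$ be witnessed by a machine $M$ guessing at most $f(k)\ell$ bits, and let $d=d(k)>f(k)$ be computable. From $(x,k)$ one can construct, in para-logspace, an acyclic digraph without parallel edges that has exactly $F(x,k)$ paths from a source $s$ to a sink $t$. All these paths have length $d$.

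*Proof.* Let $Q$ be the set of configurations of $M$ on $(x,k)$ within its space bound, and let $c_0$ be the initial one. Each is described by $O(\ell)+g(k)$ bits.

For $c\in Q$ and $y\in\{0,1\}^{\ell}$, run $M$ from $c$ with the bits of $y$ as its guesses. Stop when it halts or is about to make an $(\ell+1)$-st guess. Call the resulting configuration $c\cdot y$. We leave it undefined if an unused bit of $y$ is $1$. We also leave it undefined if the simulation leaves $Q$ or exceeds $|Q|$ steps, neither of which happens when $c$ is reachable from $c_0$. This partial operation is computable in para-logspace.

Put $r=d-1\ge f(k)$. The configuration $(\cdots(c_0\cdot y_1)\cdots)\cdot y_r$ is defined and accepting exactly when $y_1\cdots y_r$ is the guess sequence of an accepting run followed by zeros. Each accepting run gives one such string, and the string determines the run. So there are exactly $F(x,k)$ such strings.

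Take vertices $s$, $t$ and all triples $(i,c,y)\in[r]\times Q\times\{0,1\}^\ell$. For all $c,y,y'$, include the edges

$$
\begin{aligned}
s&\to(1,c_0,y),\\
(i,c,y)&\to(i+1,\,c\cdot y,\,y') &&\text{if } i<r \text{ and } c\cdot y \text{ is defined},\\
(r,c,y)&\to t &&\text{if } c\cdot y \text{ is defined and accepting}.
\end{aligned}
$$

An $s$–$t$ path has length $r+1=d$ and is determined by its blocks $y_1,\dots,y_r$. The block sequences that occur are exactly the strings counted above. Vertices have $O(\ell)+g'(k)$ bits for a computable $g'$, so we can print the graph in para-logspace by testing every pair. ∎

**Proof of Theorem 1(b).** Choose a computable odd $d=d(k)\ge5$ large enough to apply Lemma 4 to $F$ with length $d$ and to $G$ with length $d-2$. Take the disjoint union of the two graphs, and merge both sources and both sinks into one vertex $h$. Add a directed 2-cycle on two new vertices. Let $A$ be the adjacency matrix of the result. It is a (0,1)-matrix computable in para-logspace.

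Apart from the 2-cycle, the graph has exactly $F(x,k)$ cycles of length $d$ and $G(x,k)$ cycles of length $d-2$. All of these pass through $h$.

A nonzero term of $\operatorname{pdet}(A,d)$ corresponds to a family of vertex-disjoint cycles of total length $d$. At most one of them contains $h$. The family is therefore one of the following:

- a single $d$-cycle, which is an even permutation;
- a $(d-2)$-cycle together with the 2-cycle, which is an odd permutation.

Hence $\operatorname{pdet}(A,d)=F(x,k)-G(x,k)$. Taking $G=0$ gives hardness for $\mathcal B$, and hence for $\mathcal T$. ∎

This completes the proof of Theorem 1.

## 4. Walks, the collapse and the gap class

The remaining statements need only the usual composition of space-bounded computations.

**Lemma 5.** $\mathcal B$ is closed under parsimonious reductions.

*Proof.* Let $F(x,k)=G(x',k')$ be a parsimonious reduction with $G\in\mathcal B$. Simulate the machine for $G$ on $(x',k')$, answering each input query by deterministically recomputing the reduction. Accepting runs correspond bijectively.

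For a suitable $g$ we have $k'\le g(k)$ and $\log_2(|x'|+2)\le O(\ell)+g(k)$. The second bound holds because the output length of the reduction is at most its number of configurations. So the simulation uses para-logspace and guesses at most $g'(k)\ell$ bits for a computable $g'$. ∎

**Proof of Theorem 2.** To count walks, start at $s$ and guess the next vertex $k$ times. Reject at any non-edge, and accept if the last vertex is $t$. This uses para-logspace and $O(\ell+\log(k+1))$ steps per vertex. Thus $p\text{-}\#\mathrm{Reach}\in\mathcal T\subseteq\mathcal B$.

By Lemma 4, every function in $\mathcal B$ reduces parsimoniously to $p\text{-}\#\mathrm{Reach}$. This proves both completeness claims and shows that the closure of $\mathcal T$ contains $\mathcal B$. Lemma 5 gives the reverse inclusion. ∎

**Corollary 6.** An integer-valued parameterised function reduces parsimoniously to $\operatorname{pdet}$ on (0,1)-matrices if and only if it is the difference of two functions in $\mathcal B$.

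*Proof.* The "if" direction is Theorem 1(b). Conversely, write $\operatorname{pdet}=P-N$ with $P,N\in\mathcal T$ by Theorem 1(a). Composing $P$ and $N$ with the reduction gives two functions in $\mathcal B$ by Lemma 5, and their difference is the given function. ∎

This is the parameterised analogue of the GapL-completeness of the determinant, due to Damm, Toda, Valiant and Vinay (see [AO]).
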